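\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Kmu}{\mathcal{K}_\mu}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\nind}{\mathrel{\not\!\perp\!\!\!\perp}}
\newcommand{\type}{\bullet\overset{n}{-}\bullet\overset{n}{-}\bullet}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\res}{res}

\title{A short construction of $2$-ample geometries\\ of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller and Tent proved that for every $n\geq 6$ there is an almost strongly minimal geometry of type $\type$ which is $2$-ample but not $3$-ample. We give a shorter, self-contained proof.
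\end{abstract}

\section{Introduction}

Ampleness, due to Pillay \cite{Pi} and Evans \cite{Ev}, measures how much of the incidence pattern of a projective space can be seen in forking. A stable theory interpreting an infinite field is $k$-ample for every $k$ \cite{Pi}, whereas Hrushovski's strongly minimal set \cite{Hr} is not even $2$-ample. The free pseudospaces of \cite{BP,Te2,BMZ} separate all levels of the hierarchy, but they have infinite rank. The first examples of finite rank between the two extremes were found by M\"uller and Tent.

\begin{theorem}[\cite{MT}]\label{t:main}
For every $n\geq 6$ there is an almost strongly minimal geometry of type $\type$ which is $2$-ample but not $3$-ample.
\end{theorem}

We reprove this theorem. As in \cite{MT}, every complete flag witnesses $2$-ampleness, and the geometry lies in the definable closure of a strongly minimal set and finitely many parameters.

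The predimension $\delta$, the free amalgam and, apart from one condition which we drop, the class $\K$ are those of \cite{MT}. They build on the generalized polygons of \cite{Te1} and the projective planes of \cite{Ba}. The difficulty is that $\delta$ is not submodular, because a line creates incidences between its points and its planes. We rework the estimates of \cite{MT} into a single inequality with an equality case (Proposition~\ref{p:sub}).

The main simplification is in the collapse. M\"uller and Tent bound the number of arbitrary disjoint copies of a minimal extension, and so must keep track of the incidences which lines outside these copies create. We forbid only \emph{free amalgams} of many copies. Such an amalgam has the same predimension as its core, and one application of the inequality tells us how it can meet a strong set (Lemma~\ref{l:flower}). A single amalgamation statement then gives both the generic structure and its saturation, and no axiomatization is needed. We also coordinatize the geometry directly, without the results of \cite{Te1}, and we read off forking from the $U$-rank.

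The general method is Hrushovski's \cite{Hr}, see also \cite[Section~10.4]{TZ}. The words \emph{good pair} and \emph{petal} are borrowed from \cite{BV}. The argument of Section~\ref{s:ample} follows \cite{MT} and \cite{Te2}. We assume only basic stability theory and Fra\"\i ss\'e's construction, as in \cite{TZ}.

\section{Construction of the geometry}

Fix $n\geq 6$ and put $m=n-1$.

The vertices of our \emph{graphs} are coloured as points, lines and planes, and adjacent, or \emph{incident}, vertices have different colours. We always require that a point on a line is incident with every plane on that line, and that two points, or two planes, have only finitely many common lines. They are \emph{collinear} if they have at least one. The language consists of the colours and incidence. Subsets carry the induced structure, and $AB$ means $A\cup B$. A \emph{flag} is a set of pairwise incident vertices, and it is \emph{complete} if it has three elements. The \emph{residue} $\res(x)$ is the set of neighbours of $x$. Everything below is symmetric in points and planes, and we usually treat only one of two dual cases.

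A \emph{generalized $n$-gon} is a bipartite graph of diameter $n$ and girth $2n$ in which all valencies are at least $3$.

\begin{definition}[\cite{MT}]\label{d:geom}
A graph is a \emph{geometry of type} $\type$ if
\begin{enumerate}
\item the residues of points and planes are generalized $n$-gons;
\item every incident point and plane have a common line;
\item two points, or two planes, have at most one common line;
\item two non-collinear points lie on exactly one plane, and dually.
\end{enumerate}
\end{definition}

The \emph{predimension} $\delta(A)$ of a finite graph is the sum of the following weights:
\[
\begin{array}{c|c|c|c|c}
\text{point or plane}&\text{line}&\text{edge at a line}&\text{other edge}&\text{complete flag}\\ \hline
2m&3m-1&-(2m-1)&-m&m
\end{array}
\]
If a subset $Y$ of the residue of a point or plane has $\ell$ lines, $\pi$ other vertices and $\epsilon$ edges, put
\[
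\delta_1(Y)=m\ell+m\pi-(m-1)\epsilon,\qquad g(Y)=(2m-1)\ell+m\pi-m\epsilon .
\]
We write $\delta(Y/X)=\delta(XY)-\delta(X)$, and likewise for $\delta_1$ and $g$. For a point or plane $x\notin X$ and $Y\subseteq\res(x)$ we have
\begin{equation}\label{e:res}
\delta(xY)=2m+\delta_1(Y),\qquad \delta(x/X)=2m-g(X\cap\res(x)).
\end{equation}
A line outside $X$ with $a$ points and $b$ planes in $X$ has predimension
\[
w(a,b)=3m-1-(2m-1)(a+b)+mab
\]
over $X$. Thus $w(0,0)>w(1,0)>w(1,1)=1$, while $w(a,b)<0$ if $a\geq2$ and $b\leq 1$, and if $a=b=2$.

A set $X$ is \emph{closed} if it contains every line which has two points or two planes in $X$. Adding these lines to any set $X$ gives a closed set $\overline X$. The values of $w$ yield:

\begin{lemma}\label{l:bar}
Let $X$ be finite. Suppose it is the union of two closed sets, or arises from a closed set by adding points and lines only (or dually). Then $\delta(\overline X)\leq\delta(X)$, with equality only if $X$ is closed.\qed
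\end{lemma}

The next estimate is the reason for assuming $n\geq 6$, which makes $m^2-5m+2$ positive.

\begin{lemma}\label{l:estimate}
Let $S,Y$ be disjoint finite subsets of the residue of a plane, and let $\ell$ be the number of lines in $Y$. Obtain $Y^*$ from $Y$ by deleting the points with at most one neighbour in $SY$. Then
\[
(m-2)\,g(Y/S)\geq(m^2-5m+2)\,\ell+m\,\delta_1(Y^*/S).
\]
\end{lemma}

\begin{proof}
Clearly $g(Y/S)\geq g(Y^*/S)$. Let $\pi$ count the points of $Y^*$, and $\epsilon$ the edges of $SY^*$ which meet $Y^*$. Then $\epsilon\geq 2\pi$ and
\[
(m-2)\,g(Y^*/S)=(m^2-5m+2)\,\ell+m\,\delta_1(Y^*/S)+m(\epsilon-2\pi).\qedhere
\]
\end{proof}

\begin{definition}
Let $A,X$ be finite subsets of a graph $N$.
\begin{enumerate}
\item $A$ is \emph{convex} in $N$ if it is closed and, for every point or plane $y\notin A$, the set $A\cap\res(y)$ consists either of one line and vertices incident with it, or of at most two vertices, neither of them a line.
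\item $A$ is \emph{strong} in $N$, written $A\leq N$, if it is convex and $\delta(Y)\geq\delta(A)$ for all finite closed $Y\supseteq A$.
\item $A$ and $X$ are \emph{free} if any incident $a\in A\setminus X$ and $x\in X\setminus A$ have a common line in $A\cap X$. In particular they are a point and a plane.
\end{enumerate}
\end{definition}

Convexity is transitive, and if $A$ is convex and $X$ is closed, then $A\cap X$ is convex in $X$. A point or plane outside a convex set $A$ which is incident with a line of $A$ has predimension $1$ over $A$. If $A$ is convex and $A,X$ are free, then the edges and the complete flags of $AX$ which lie in neither $A$ nor $X$ correspond bijectively, and their weights cancel. So in this case
\begin{equation}\label{e:free}
\delta(X/A)=\delta(X/A\cap X).
\end{equation}

\begin{lemma}\label{l:residue}
Let $A\leq N$, let $x\in A$ be a plane and let $Y\subseteq\res(x)\setminus A$ be finite. Then $\delta_1(Y/A\cap\res(x))\geq0$.
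\end{lemma}

\begin{proof}
Add the vertices of $Y$ one at a time, points first. If a point is on a line of $A$, this line is incident with $x$ by convexity, and the point contributes $1$ to both $\delta$ and $\delta_1$. Any other point contributes at most $m$ to $\delta$ and exactly $m$ to $\delta_1$. A line of $Y$ has no plane in $A$ except $x$, so if it has $a$ points in $AY$ it contributes $m-(m-1)a$ to both. Hence $\delta_1(Y/A\cap\res(x))\geq\delta(Y/A)$, which is non-negative by Lemma~\ref{l:bar}.
\end{proof}

\begin{proposition}\label{p:sub}
If $A\leq N$ and $X\subseteq N$ is finite and closed, then
\[
\delta(\overline{AX})+\delta(A\cap X)\leq\delta(A)+\delta(X).
\]
Equality holds if and only if $AX$ is closed and $A,X$ are free.
\end{proposition}

\begin{proof}
List $A\setminus X$ as $b_1,b_2,\dots$, lines first, and put $A_i=(A\cap X)b_1\dots b_{i-1}$. Then
\[
\delta(A)+\delta(X)-\delta(A\cap X)-\delta(AX)=\sum_i\bigl(\delta(b_i/A_i)-\delta(b_i/A_iX)\bigr).
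\]
By Lemma~\ref{l:bar} and \eqref{e:free} it suffices to show that all terms are non-negative, and that $A,X$ are free if all terms vanish.

If $b_i$ is a line, its neighbours in $A_iX$ lie in $X$, so there is at most one point and one plane among them. By the values of $w$ the term is non-negative, and it vanishes only if $b_i$ has no neighbour in $X\setminus A$.

If $b_i$ is a plane, put $Y=(X\setminus A)\cap\res(b_i)$ and $S=A\cap\res(b_i)$. By \eqref{e:res} the term is $g(Y/A_i\cap S)$. This is at least $g(Y/S)$, which is non-negative by Lemmas~\ref{l:estimate} and~\ref{l:residue}. If it vanishes, then $Y$ contains no line. Each point of $Y$ is on at most one line of $S$, so $g(Y/S)=0$ forces it to be on exactly one. If the terms for lines vanish as well, this line belongs to $X$. So $A,X$ are free.
\end{proof}

Since $\delta(\overline{AX})\geq\delta(A)$, we obtain:

\begin{corollary}\label{c:sub}
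Let $A\leq N$ and let $X$ be finite and closed. Then $A\cap X\leq X$. If $\delta(X)=\delta(A\cap X)$, then $A,X$ are free, $AX$ is closed and $\delta(AX)=\delta(A)$. Moreover, $\leq$ is transitive and intersections of strong sets are strong.
\end{corollary}

\begin{proof}
The first two claims follow from the proposition, applied to $X$ and its closed subsets. If $A\leq B\leq N$ and $Y\supseteq A$ is closed, then $\delta(Y)\geq\delta(Y\cap B)\geq\delta(A)$. If $A,B\leq N$, then $A\cap B\leq B\leq N$.
\end{proof}

\begin{definition}
Let $\K$ be the class of graphs in which
\begin{enumerate}[\rm(K1)]
\item every chordless $4$-cycle lies in the residue of a line;
\item the residue of a point or plane has no cycle of length less than $2n$;
\item every finite closed set $X$ with $|X|\geq 3$ has $\delta(X)>3m$.
\end{enumerate}
\end{definition}

By (K1), two points lie on at most one line. If there is such a line, it is incident with every plane through the two points. If there is none, there is at most one such plane. In particular $|\overline X|\leq|X|^2$.

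Note also that $\delta$ is $2m$ or $3m-1$ on a vertex, $3m$ on an edge, at least $4m$ on any other pair, and $3m+1$ on a complete flag. So $\delta\geq0$ on closed sets.

\begin{lemma}\label{l:minimal}
Let $N\in\K$. A finite closed set $A$ such that $\delta(Y)\geq\delta(A)$ for all finite closed $Y\supseteq A$ is strong. In particular, flags are strong, every finite set lies in a strong set, and a closed superset of a strong set with the same predimension is strong.
\end{lemma}

\begin{proof}
Let $y\notin A$ be a plane and $Y=A\cap\res(y)$. Lemma~\ref{l:bar} gives $\delta(y/A)\geq0$, so $g(Y)\leq 2m$. Suppose $Y$ contains two lines, and form $Y^*$ as in Lemma~\ref{l:estimate} with $S=\emptyset$. Then $2m+\delta_1(Y^*)\geq\delta(\overline{yY^*})>3m$, and therefore
\[
(m-2)g(Y)\geq2(m^2-5m+2)+m(m+1)>2m(m-2),
\]
a contradiction. If $Y$ has one line and $k$ points off this line, then $g(Y)=2m-1+mk$, so $k=0$. If it has no line, then $g(Y)=m|Y|$, so $|Y|\leq 2$. Thus $A$ is convex.
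\end{proof}

Suppose $A=B\cap C$ is convex in the finite graphs $B$ and $C$. The \emph{free amalgam} $D=C\otimes_AB$ is their union, with a further edge between a point and a plane whenever they have a common line in $A$. In $D$ the sets $B$ and $C$ are convex and free. By \eqref{e:free}, $A\leq B$ implies $C\leq D$.

\begin{lemma}\label{l:K}
Let $B,C\in\K$ be finite, with $A\leq B$ and $A$ convex in $C$. Then $D=C\otimes_AB$ belongs to $\K$, unless
\begin{enumerate}[\rm(a)]
\item two non-collinear points, or planes, of $A$ have a common neighbour in $B\setminus A$ and another in $C\setminus A$; or
\item the residue of a point or plane of $A$ has a cycle of length less than $2n$ which meets both $B\setminus A$ and $C\setminus A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(K1). Let $u,y,v,y'$ be a chordless $4$-cycle contained in neither $B$ nor $C$. Suppose first that each diagonal meets both $B\setminus A$ and $C\setminus A$. Then the cycle contains an incident point $p$ and plane $e$ of $B\setminus A$, and the edges leading from them to $C\setminus A$ come from lines $l,l'\in A$. If $l\neq l'$, then $\delta(pe/A)=2-m<0$, contrary to Lemma~\ref{l:bar}. So $l=l'$ is incident with the whole cycle.

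The remaining case is symmetric in $B$ and $C$, so assume $u,v\in C$ and $y\in B\setminus A$. By convexity and duality we may take $y$ to be a plane and $u,v$ to be points. If $u,v$ are not collinear, then $y$ is on no line of $A$. So $u,v\in A$ and $y'\in C\setminus A$, which is (a). If $u,v$ lie on a line $l\in C$, then every other common neighbour $z$ of $u,v$ is incident with $l$. Indeed, for $z\in C$ use (K1) in $C$. For $z\in B\setminus A$, either $z$ is on a line of $A$, which contains $u,v$ and so equals $l$, or $u,v\in A$ and (K1) in $B$ applies. So the cycle lies in $\res(l)$.

(K2). Let $x\in B\setminus A$ be a plane. Any vertex of $\res(x)$ outside $B$ has just one neighbour in $\res(x)$, the line of $A$ on $x$. So all cycles of $\res(x)$ lie in $B$. The case $x\in C\setminus A$ is symmetric, and a failure at $x\in A$ is (b).

(K3). Suppose $Z$ is closed, $|Z|\geq 3$ and $\delta(Z)\leq 3m$. Since $C\leq D$ we have $\delta(Z\cap C)\leq 3m$, so $Z\cap C$ is a flag with at most two elements. Put $Z'=Z\cap B$ and $\sigma=Z\setminus B$, so that $1\leq|\sigma|\leq2$. Let $c\in\sigma$. If $c$ is on a line of $Z'$, then $\delta(c/Z')=1$. Otherwise $c$ has at most one neighbour in $Z'$, since these neighbours all lie in $Z\cap A$ or all lie on a line outside $Z$. Hence $\delta(Z)>\delta(Z')\geq 3m$ if $|\sigma|=1$. If $|\sigma|=2$, then $Z\cap A=\emptyset$, and the edges between $\sigma$ and $Z'$ are disjoint point-plane edges. So $\delta(Z)\geq 3m+\delta(Z')-m\min(2,|Z'|)\geq4m$. Both cases are contradictory.
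\end{proof}

We turn to the collapse. Let $C$ be convex and let $P$ be a finite set disjoint from $C$. Take the vertices $c\in C$ incident with some $y\in P$ such that $c,y$ have no common line in $C$, and close this set. We call the result the \emph{base} of $P$ over $C$. It contains all lines of $C$ with a neighbour in $P$. For closed $R\subseteq C$, the sets $C$ and $RP$ are free exactly if $R$ contains the base. Each $y$ contributes at most two vertices $c$, so for $C\in\K$ the base has at most $4|P|^2$ elements.

\begin{definition}
A \emph{good pair} $(R,X)$ consists of a finite $X\in\K$ and a proper subset $R\leq X$ such that $\delta(X)=\delta(R)$, and $\delta(Y)>\delta(Y\cap R)$ for all closed $Y\subsetneq X$ with $Y\not\subseteq R$.

A \emph{flower} is a free amalgam $X_1\otimes_R\dots\otimes_RX_r$ of copies of one good pair. Its \emph{core} is $R$ and its \emph{petals} are the sets $X_i\setminus R$. Put
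\[
\mu(R)=\delta(R)+m|R|,
\]
and call the flower \emph{forbidden} if $r=2\mu(R)+1$. Let $\Kmu$ consist of the graphs in $\K$ which contain no forbidden flower as a closed subset.
\end{definition}

The class $\Kmu$ is elementary and contains the closed subsets of its members. Since $\mu(R)\geq\delta(X)\geq2m$, it contains every graph in $\K$ with at most $4m$ vertices.

\begin{lemma}\label{l:flower}
Let $C\leq N$, where $N$ is any graph.
\begin{enumerate}
\item Let $(R,X)$ be a good pair with $X$ closed in $N$, $R\subseteq C$ and $X\not\subseteq C$. Then $X\cap C=R$, the sets $C,X$ are free, $CX$ is closed, $\delta(CX)=\delta(C)$, and $R$ is the base of $X\setminus R$ over $C$.
\item If a closed flower has core $R\not\subseteq C$, then $C$ meets at most $\mu(R)$ of its petals.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Corollary~\ref{c:sub} gives $\delta(X\cap C)\leq\delta(X)=\delta(R)$, so $X\cap C=R$ by goodness. The same corollary gives the next three claims. In particular the base $R'$ of $P=X\setminus R$ lies in $R$. The set $R'P$ is closed, and $\delta(P/R')=\delta(P/C)=0$ by \eqref{e:free}. So $R'=R$ by goodness.

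2. Let $Z=X_1\dots X_r$ be the flower and $Y=Z\cap C$. Then $\delta(Y)\leq\delta(Z)=\delta(R)$. Every edge between two petals comes from a unique line of $R$. If $t$ is the number of such edges in $Y$ whose line is not in $Y$, then
\[
\delta(Y)=\delta(Y\cap R)+\sum_i\delta(Y\cap X_i/Y\cap R)-mt.
\]
As $Y$ is closed, $t\leq|R|$ and $\delta(Y\cap R)\geq0$. By goodness, each petal met by $Y$ adds at least $1$ to the sum. So there are at most $\delta(R)+m|R|$ such petals.
\end{proof}

Taking $C=R$ in part 1 shows that $|R|\leq4|X\setminus R|^2$ for every good pair.

A proper extension $A\leq B$ is \emph{minimal} if no set strictly between $A$ and $B$ is strong in $B$.

\begin{lemma}\label{l:obstruction}
Let $B,C\in\Kmu$ be finite, with $A\leq B$ minimal and $A$ convex in $C$. If $D=C\otimes_AB\notin\Kmu$, then {\rm(a)} or {\rm(b)} of Lemma~\ref{l:K} holds, or $D$ contains a closed forbidden flower such that
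\begin{enumerate}
\item[\rm(c)] one petal is $B\setminus A$, the others lie in $C$, and the core is the base of $B\setminus A$ over $A$; or
\item[\rm(d)] the core $R$ is not contained in $C$, and more than $\mu(R)$ petals lie in $B\setminus A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $D\in\K$, so there is a closed forbidden flower. Apply Lemma~\ref{l:flower} to $C\leq D$. If the core is not in $C$, we get (d). Otherwise, as $C\in\Kmu$, some petal $P$ is not in $C$. Then $P\subseteq B\setminus A$, the set $AP=CP\cap B$ is closed, and $\delta(P/A)=\delta(P/C)=0$. By minimality $P=B\setminus A$. Its bases over $C$ and over $A$ agree, so (c) holds.
\end{proof}

Write $A\leq_kN$ if $A$ is closed in $N$ and strong in every closed superset with at most $k$ elements. For $N\in\K$ this is a first-order condition on $A$. It implies convexity once $k\geq(|A|+1)^2$, and it holds for all $k$ exactly if $A\leq N$.

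\begin{proposition}\label{p:amalgam}
Let $A\leq B$ be a minimal extension of finite graphs in $\Kmu$. There is some $k$ such that for all finite $C\in\Kmu$ with $A\leq_kC$, either $C\otimes_AB\in\Kmu$, or $\delta(B)=\delta(A)$ and $C$ contains a closed copy of $B$ over $A$.
\end{proposition}

\begin{proof}
Suppose $D=C\otimes_AB\notin\Kmu$, and let $Z$ be a configuration as in (a)--(d). Its size is bounded in terms of $|B|$, since in (c) and (d) a petal has at most $|B|$ elements and the core at most $4|B|^2$. Choosing $k$ large and replacing $C$ by $\overline{A(Z\cap C)}$, we may therefore assume $A\leq C$. Then also $B\leq D$.

Case (d) is impossible. Indeed, Lemma~\ref{l:flower} for $B\leq D$ shows that the core lies in $B$. Some petal is not in $B$, as $B\in\Kmu$. So the core is the base of this petal over $B$, and it lies in $A$.

In the other cases we find closed sets $X_1\subseteq B$ and $X_2\subseteq C$, not contained in $A$, which are isomorphic over $R=X_1\cap A=X_2\cap A$ and satisfy $\delta(X_i)=\delta(R)$. This suffices: by Corollary~\ref{c:sub} the sets $AX_i=A\otimes_RX_i$ are closed and have predimension $\delta(A)$, so $B=AX_1\cong AX_2$ by minimality.

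In case (a), take the given pair together with either common neighbour. In case (c), take the core together with $B\setminus A$, and the core together with a petal not contained in $B$. The latter petal is disjoint from $B$ by Lemma~\ref{l:flower}.

In case (b), let the cycle lie in $\res(x)$, with $x$ a plane. It contains arcs $\gamma_1,\gamma_2$ with ends in $A$ and non-empty interiors in $B\setminus A$ and $C\setminus A$ respectively. If such an arc has length $s$, Lemma~\ref{l:residue} gives $m(s-1)-(m-1)s\geq0$, that is, $s\geq m$. The cycle has length at most $2m$, so it consists of these two arcs, both of length $m$. Put $X_i=x\gamma_i$. By (K1) and (K2) in $B$ and $C$, the arcs are chordless and the $X_i$ are closed. Finally $\delta(X_i)=4m=\delta(R)$.
\end{proof}

Call $M\in\Kmu$ \emph{rich} if for every $A\leq M$, each finite $B\in\Kmu$ with $A\leq B$ embeds over $A$ as a strong subset of $M$.

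\begin{corollary}\label{c:amalgam}
Let $A\leq B$ and $A\leq C$ be finite graphs in $\Kmu$. There is $D=B'C\in\Kmu$ such that $B'$ is a copy of $B$ over $A$, both $B'$ and $C$ are strong in $D$, and $\delta(D/C)=\delta(B/A)$. Hence there is a countable rich graph $M_\mu$.
\end{corollary}

\begin{proof}
Split $A\leq B$ into minimal extensions and apply Proposition~\ref{p:amalgam} at each step. As the empty set is strong in every member of $\K$, Fra\"\i ss\'e's construction applies.
\end{proof}

\begin{theorem}\label{t:geom}
Every rich graph $M$ is a geometry of type $\type$.
\end{theorem}

\begin{proof}
Flags are strong, so by richness they extend to complete flags. If $A\leq M$ contains an edge $\sigma$, then by Proposition~\ref{p:amalgam} we can freely add a vertex completing $\sigma$, and embed the result strongly over $A$. So each edge has infinitely many completions. Repeating this step, we also get:
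\begin{quote}
$(*)$ For a point or plane $x$ and $y\in\res(x)$, every finite rooted tree has an induced copy $T\subseteq\res(x)$ with root $y$ and $xT\leq M$.
\end{quote}
For disjoint $S,Y\subseteq T$, a component of $Y$ with $k$ vertices and $j$ edges to $S$ contributes
\begin{equation}\label{e:tree}
k-(m-1)(j-1)
\end{equation}
to $\delta_1(Y/S)$. It remains to prove the following two statements and their duals.
\begin{enumerate}[(i)]
\item Any two points $a,b$ have a common neighbour.
\item Let $x$ be a plane and let $a,b\in\res(x)$ have the same colour if $m$ is even, and different colours if $m$ is odd. Then $a,b$ have distance at most $m$ in $\res(x)$.
\end{enumerate}
Indeed, (i) and (K1) give conditions 3 and 4 of Definition~\ref{d:geom}. Passing to a neighbour, (ii) bounds the diameter of $\res(x)$ by $n$, and then (K2) gives condition 1.

If (i) fails, let $A=\{a,b\}$ and let $B$ consist of $A$ and a new plane through $a,b$. If (ii) fails, let $A=\{x,a,b\}$ and let $B$ consist of $x$ and a new path of length $m$ from $a$ to $b$ in its residue. In the second case $a,b$ have no common neighbour besides $x$, by (K1). So in both cases $A$ is convex in $M$. Moreover $B\in\Kmu$ and $A\leq B$ is minimal, by $(*)$ and \eqref{e:tree} in the second case. The base of $B\setminus A$ over $A$ is $A$.

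Take $C\leq M$ containing $A$. We check that none of (a)--(d) holds for $C\otimes_AB$. Case (d) is excluded since $|B\setminus A|<m$. Case (c) would give a copy of $B$ over $A$ in $M$. So would (a) when (i) fails, and when (ii) fails no new vertex is incident with both $a$ and $b$. As for (b), a cycle through a new vertex in the residue of a point or plane of $A$ can only be a cycle in $\res(x)$. It consists of the new path and an old path from $a$ to $b$, so its length is at least $m+(m+2)=2n$.

Thus $C\otimes_AB\in\Kmu$, and this graph embeds in $M$ over $C$. This contradicts the choice of $a,b$.
\end{proof}

\section{Model theoretic properties of $M_\mu$}

Let $T_\mu$ be the complete theory of $M_\mu$.

\begin{proposition}\label{p:rich}
Every $\omega$-saturated model of $T_\mu$ is rich.
\end{proposition}

\begin{proof}
It suffices to embed minimal extensions $A\leq B$. Take $k$ as in Proposition~\ref{p:amalgam} and let $j\geq k$. We show that every copy of $A$ with $A\leq_jM_\mu$ extends to a copy $B'$ of $B$ with $B'\leq_jM_\mu$. This statement is first-order, so the result then follows by saturation.

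Choose $C\leq M_\mu$ containing $A$. If $C$ contains a closed copy $B'$ of $B$ over $A$ and $\delta(B')=\delta(A)$, then $B'\leq_jM_\mu$ by Lemma~\ref{l:minimal}. Otherwise we may embed $D=C\otimes_AB'$ strongly over $C$. For closed $X\supseteq B'$ with $|X|\leq j$ we have $A\leq X\cap C$, and hence
\[
B'\leq(X\cap C)\otimes_AB'=X\cap D\leq X.\qedhere
\]
\end{proof}

From now on we work in a monster model $\M$ of $T_\mu$. By back and forth, isomorphisms between strong subsets of $\M$ are elementary. For finite $X$ let $\cl(X)$ be the least strong set containing $X$. It lies in $\acl(X)$. Put $d(X)=\delta(\cl(X))$, which is the least predimension of a closed superset of $X$, and put $d(a/X)=d(aX)-d(X)$.

\begin{lemma}\label{l:d}
Let $a,X,Y$ be finite.
\begin{enumerate}
\item $0\leq d(a/XY)\leq d(a/X)$, and some conjugate $a'$ of $a$ over $X$ has $d(a'/XY)=d(a/X)$.
\item $a$ is algebraic over $X$ if and only if $d(a/X)=0$.
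\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply Proposition~\ref{p:sub} to $\cl(aX)$ and $\cl(XY)$. For the second claim, amalgamate these sets over $\cl(X)$ by Corollary~\ref{c:amalgam}, and embed the result strongly over $\cl(XY)$.

2. If $a$ is algebraic, apply part 1 with $Y$ containing all its conjugates. Conversely, let $A\leq B\leq\M$ with $\delta(B)=\delta(A)$. We show $B\subseteq\acl(A)$ by induction on $|B\setminus A|$. If $B\neq A$, choose a closed $P\subseteq B$ minimal with $P\not\subseteq A$ and $\delta(P)=\delta(P\cap A)$. With $R=P\cap A$, the pair $(R,P)$ is good and $AP\leq B$. So it suffices to show that $P$ is algebraic over $A$.

If it is not, it has conjugates $P_1,P_2,\dots$ over $A$ with $P_i\not\subseteq A_i=AP_1\dots P_{i-1}$. By Lemma~\ref{l:flower}, inductively $A_{i+1}=A_i\otimes_RP_i\leq\M$. So $P_1\dots P_r$ is a flower. It is closed, since $R$ is closed and the lines of $A\setminus R$ have no neighbours in the petals. For $r=2\mu(R)+1$ this is forbidden.
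\end{proof}

For an edge $\{x,y\}$, the \emph{panel} $D_{xy}$ is the set of vertices completing it to a complete flag.

\begin{proposition}
Every panel is strongly minimal.
\end{proposition}

\begin{proof}
We know that $D_{xy}$ is infinite. Let $x,y\in A\leq\M$ and let $c\in D_{xy}$ be non-algebraic over $A$. By convexity, $A$ and $xyc$ are free, so $Ac$ is determined up to isomorphism over $A$ and $\delta(c/A)=1$. Since $d(c/A)\geq1$, Lemmas~\ref{l:bar} and~\ref{l:minimal} give $Ac\leq\M$. So the type of $c$ over $A$ is unique.
\end{proof}

\begin{theorem}\label{t:asm}
For every panel $D$ there is a finite set $F$ with $\M=\dcl(FD)$. In particular, $T_\mu$ is almost strongly minimal.
\end{theorem}

\begin{proof}
Write $X\preceq Y$ if $X\subseteq\dcl(FY)$ for some finite $F$. This relation is transitive. Recall that in a generalized $n$-gon, vertices at distance less than $n$ are joined by a unique shortest path. If $y,z\in\res(x)$ are \emph{opposite}, that is, at distance $n$, this yields a bijection $D_{xy}\to D_{xz}$ definable over $xyz$.

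\medskip\noindent\textbf{Claim 1:} $D'\preceq D$ for any two panels.

The residues of an incident point and plane share a panel, and the incidence graph of points and planes is connected. So it suffices to compare the panels $D_{xy}$ for a fixed point or plane $x$. Two vertices of $\res(x)$ at distance $2$ have a common opposite: follow a path of length $m$ from their common neighbour in a third direction. So the panels $D_{xy}$ with $y$ of a given colour are all in definable bijection. If $n$ is odd, opposite vertices have different colours and we are done.

Let $n$ be even and $y\in\res(x)$. By $(*)$ take a tree $T\subseteq\res(x)$ with $xT\leq\M$, consisting of a path $y,u,t,\dots,z$ of length $n$ and a branch $t,\dots,v,w$ of length $m$. Then $y$ and $w$ have different colours. By uniqueness of shortest paths, $v=f(u)$ for a partial function $f\colon D_{xy}\to D_{xw}$ definable over $xyzw$.

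Put $S=\{y,z,v,w\}$. The distances in $T$ between $y,z,v$ are at least $m$, and $|T\setminus S|=2m-2$. So \eqref{e:tree} is non-negative for every connected subset of $T\setminus S$, and
\[
d(xS)\geq\delta(xS)=5m+1>d(x)+3m\geq d(xyzw).
\]
Thus $v\notin\acl(xyzw)$. The image of $f$ is therefore infinite, hence cofinite, and $D_{xw}\preceq D_{xy}$. As $y$ had arbitrary colour, the claim follows.

\medskip\noindent\textbf{Claim 2:} $\res(x)\preceq D$ for every point or plane $x$.

Fix a cycle in $\res(x)$. Choose $F$ such that $\dcl(FD)$ contains $x$, the cycle, and $D_{xz}$ for all $z$ on the cycle. Any $y\in\res(x)$ is opposite a vertex of the cycle farthest from it, because a vertex at distance less than $n$ from $y$ has at most one neighbour nearer to $y$. So $y\in\dcl(FD)$ implies $D_{xy}\subseteq\dcl(FD)$. Now use that $\res(x)$ is connected.

\medskip\noindent\textbf{Claim 3:} $\M\preceq D$.

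Take points $q_1,\dots,q_4$ with $d(q_1\dots q_4)=8m$, and choose $F$ such that their residues lie in $\dcl(FD)$. Given a point $p$, choose planes $e_i$ through $p$ and $q_i$. If the $e_i$ had a second common point, then by (K1) they would have a common line $l$, and
\[
8m\leq d(l)+\sum_i\bigl(d(e_i/l)+d(q_i/e_i)\bigr)=3m-1+4(1+m)<8m.
\]
So $p\in\dcl(e_1\dots e_4)\subseteq\dcl(FD)$. Finally, a line is determined by two of its points, and a plane by two of its lines.
\end{proof}

In particular $T_\mu$ is $\omega$-stable of finite rank. We write $\ind$ for forking independence.

\begin{proposition}\label{p:forking}
For finite $a,X$ we have $U(a/X)=d(a/X)$. Hence strong sets $A,B$ are independent over $A\cap B$ if and only if they are free and $AB\leq\M$.
\end{proposition}

\begin{proof}
Both ranks are additive and vanish exactly on algebraic types. Take $F,D$ as in Theorem~\ref{t:asm}, with $D$ defined over $F$. Over finite sets containing $F$ the two ranks agree on elements of $D$, and hence on tuples from $D$. If $X\supseteq F$ and $a\in\dcl(Xc)$ for a tuple $c$ from $D$, then
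\[
U(a/X)=U(c/X)-U(c/Xa)=d(c/X)-d(c/Xa)=d(a/X).
\]
For general $X$, each rank is the maximum of its values over $XF$ on the conjugates of $a$ over $X$. This proves the first claim. Independence of $A,B$ over $A\cap B$ now reads $d(AB)=\delta(A)+\delta(B)-\delta(A\cap B)$, so the second follows from Proposition~\ref{p:sub} and Lemma~\ref{l:minimal}.
\end{proof}

We will use that if $A\ind_OB$ with $O\subseteq A\cap B$, then $A\cap B\subseteq\acl(O)$, so that $A\ind_{A\cap B}B$.

\begin{corollary}\label{c:ei}
Every imaginary is interalgebraic with a real tuple.
\end{corollary}

\begin{proof}
Let $\varepsilon\in\dcl^{eq}(a)$ with $a$ real, and let $a,b_1,b_2$ be independent realizations of the type of $a$ over $\varepsilon$. Consider the strong sets
\[
W=\cl(ab_1b_2),\qquad Y=W\cap\acl(b_1b_2),\qquad W_i=W\cap\acl(ab_i).
\]
Since $W_i\ind_{b_i}Y$, the sets $W_i,Y$ are free and $W_iY=W$. So $W_0=W_1\cap W_2$ contains $W\setminus Y$ and its base over $Y$. Hence $W_0,Y$ are free with union $W$, and they are independent over $O=W_0\cap Y$. As $\varepsilon$ is definable over each of them, $\varepsilon\in\acl^{eq}(O)$. Conversely, $O\subseteq\acl(b_1)\cap\acl(b_2)\subseteq\acl^{eq}(\varepsilon)$.
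\end{proof}

\section{Ampleness}\label{s:ample}

\begin{definition}[\cite{Pi,Ev}]
A stable theory is \emph{$k$-ample} if, possibly after naming parameters, there are tuples $a_0,\dots,a_k$ such that $a_0\nind a_k$ and, for all $i<k$,
\begin{enumerate}
\item $a_0\dots a_{i-1}\ind_{a_i}a_{i+1}\dots a_k$;
\item $\acl^{eq}(a_0\dots a_{i-1}a_i)\cap\acl^{eq}(a_0\dots a_{i-1}a_{i+1})=\acl^{eq}(a_0\dots a_{i-1})$.
\end{enumerate}
\end{definition}

By Corollary~\ref{c:ei}, in $T_\mu$ we need only consider real elements and real algebraic closures.

\begin{theorem}\label{t:2}
Every complete flag $(p,l,e)$, with $p$ a point and $l$ a line, witnesses that $T_\mu$ is $2$-ample.
\end{theorem}

\begin{proof}
Flags are strong, so $d(p/e)=m<d(p)$ and $d(p/le)=1=d(p/l)$. Thus $p\nind e$ and $p\ind_le$. By (K3) and the values of $\delta$ on small sets, every proper closed superset of a flag with at most two elements has larger predimension. So such flags are algebraically closed by Lemma~\ref{l:d}, which gives condition 2.
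\end{proof}

\begin{lemma}\label{l:line}
Let $O\subseteq A,B,C$ be algebraically closed sets such that $A\nind_OC$, $A\ind_BC$, $A\cap B=O$ and $\acl(AB)\cap\acl(AC)=A$. Then some line in $B\setminus O$ is incident with a vertex in $A\setminus O$.
\end{lemma}

\begin{proof}
Choose finite $a\subseteq A$ and $c\subseteq C$ with $a\nind_Oc$. Take a finite $b_0\subseteq B$ with $ac\ind_{b_0}B$ and $ac\ind_{b_0\cap O}O$. Put $V=\cl(ab_0c)$, $b=V\cap B$ and $o=V\cap O$. Then $a\ind_bc$ and $a\nind_oc$. By Proposition~\ref{p:forking}, the sets $X=\cl(ab)$ and $Y=\cl(bc)$ are free, with intersection $b$ and union $V$.

The set $W=\cl(aoc)$ is the union of the strong sets $W_1=W\cap X$ and $W_2=W\cap Y$. We have $W_1\subseteq\acl(AC)\cap\acl(AB)=A$, and so $W_1\cap W_2=o$. Since $a\nind_oc$, the sets $W_1,W_2$ are not free. So there are incident $y\in W_1\setminus W_2$ and $z\in W_2\setminus W_1$ without a common line in $o$. But $y\in X\setminus Y$ and $z\in Y\setminus X$, so they have a common line $l\in b$. Both $y$ and $l$ lie in $V\setminus o$, hence outside $O$.
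\end{proof}

\begin{theorem}\label{t:3}
$T_\mu$ is not $3$-ample.
\end{theorem}

\begin{proof}
Suppose $a_0,\dots,a_3$ witness $3$-ampleness over an algebraically closed set $O$, and put $A_i=\acl(Oa_i)$. Condition 2 gives $A_0\cap A_1=O$ and
\[
A_1\cap A_2\subseteq\acl(A_0A_1)\cap\acl(A_0A_2)=A_0,
\]
so $A_1\cap A_2=O$. From $A_0\ind_{A_1}A_2$ we get $A_0\cap A_2=O$. By condition 2 again, $\acl(A_0A_2)\cap\acl(A_0A_3)$ lies in $\acl(A_0A_1)$, and therefore equals $A_0$.

So Lemma~\ref{l:line} applies to $A_0,A_2,A_3$. It yields a line $l\in A_2\setminus O$ incident with some $y\in A_0\setminus O$. Neither lies in $A_1$. Choose a finite $F\subseteq A_1$ with $y\ind_Fl$. Then $\cl(yF)$ and $\cl(lF)$ are free, and their intersection lies in $A_1$. This is impossible, because $y$ and the line $l$ are incident and lie outside this intersection.
\end{proof}

Theorems~\ref{t:geom}, \ref{t:asm}, \ref{t:2} and~\ref{t:3} together prove Theorem~\ref{t:main}. By \cite{Pi}, no infinite field is interpretable in $T_\mu$.

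\end{document}
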